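\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Finiteness of On-Shell Varieties]{Finiteness of On-Shell Varieties for Directed Networks on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The boundary measurement map of a perfectly oriented network on a surface parameterizes a subvariety of a Grassmannian, called an on-shell variety.
For networks in a disk these are the positroid varieties.
We prove that each Grassmannian contains only finitely many on-shell varieties, with no restriction on the size of the network or the genus of the surface.
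Finiteness was expected to follow from reducing networks, as it does in the disk, but we show that reduction fails.
There are networks with $n$ boundary vertices and $n^{3-o(1)}$ parameters from which no edge can be removed, and there are on-shell varieties which come from no reduced network.
We also construct on-shell varieties which are not rational, and hence are not cluster varieties.
\end{abstract}

\maketitle

\section{Introduction}

Postnikov~\cite{Pos06} showed that the infinitely many networks in a disk with $n$ boundary vertices produce only finitely many families of boundary measurements, the positroid cells.
Each cell is parameterized birationally by a reduced network, and every network can be simplified to a reduced one.
This classification underlies the use of on-shell diagrams in planar $\mathcal{N}=4$ super Yang--Mills theory~\cite{ABC16}.
The boundary measurement map has since been extended to all orientable surfaces~\cite{GSV12,FGM14,FGPW15}, largely in order to obtain a similar classification beyond the planar limit.
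Machacek~\cite{Mac16} proved that the extension does not depend on the fundamental domain and found its Pl\"ucker coordinates.
We determine how much of the classification survives: the finiteness does, while reduction and birationality do not.

The definitions and the main theorem are given in the rest of this section.
In Section~\ref{sec:essential} we show that a network with no removable edge has bounded tree-width.
In Section~\ref{sec:transfer} we show that it has no long and narrow part, and in Section~\ref{sec:finite} we deduce finiteness.
Section~\ref{sec:reduce} contains the networks which cannot be reduced.
Section~\ref{sec:rational} treats the inverse problem.

\subsection{Networks and Their Varieties}

Fix integers $0<k<n$.
A \emph{network} of type $(k,n)$ is a finite directed graph $N=(V,E)$, possibly with loops and parallel edges, with a set $[n]\subseteq V$ of \emph{boundary vertices}.
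A $k$-element set $I\subseteq[n]$ consists of \emph{sources}, which have no incoming edges.
The other boundary vertices are \emph{sinks} and have no outgoing edges.
The remaining vertices are \emph{interior}.

Each edge $e$ carries a variable $x_e$.
Paths may repeat vertices and edges, and the weight of a path is the product of its variables.
Let $M_{uv}$ be the sum of the weights of all paths from $u$ to $v$.
Then $M=(1-Q)^{-1}$, where $Q$ is the weighted adjacency matrix, so each $M_{uv}$ is a rational function.
We write
$$A=M_{I,[n]}\qquad\text{and}\qquad X=M_{I,[n]\setminus I}.$$
The row space of $A$ is a point of the complex Grassmannian $\Gr(k,n)$, and the entries of $X$ are its affine coordinates.

A \emph{gauge transformation} multiplies the weights entering an interior vertex by a nonzero scalar and divides the weights leaving it by the same scalar.
Let $\T(N)$ be the quotient of $(\C^*)^E$ by gauge transformations.
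It is a torus, and we call $d(N)=\dim\T(N)$ the number of \emph{parameters} of $N$.
The row space of $A$ defines a rational map
$$\mu:\T(N)\dashrightarrow\Gr(k,n).$$
The \emph{on-shell variety} $\Pi(N)$ is the Zariski closure of its image, and is irreducible.
Following~\cite{BFGW16}, we call $N$ \emph{reduced} if $d(N)=\dim\Pi(N)$.

A network is \emph{perfectly oriented} if its boundary vertices have degree at most one and every interior vertex is trivalent with both incoming and outgoing edges.
When such a network is embedded on a surface, its boundary measurement matrix $B$ is defined in~\cite{FGPW15} by attaching a topological sign to each path counted by $A$.
Machacek~\cite[Theorem 7]{Mac16} proved that $B$ is obtained from $A$ by a substitution $x_e\mapsto\pm x_e$.
Thus $\Pi(N)$ is the Zariski closure of the image of the boundary measurement map for every embedding of $N$, even if only positive weights are used.

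Conversely, take any network.
We may discard the edges and interior vertices on no path from a source to a sink, replace vertices of large degree by trees, and suppress bivalent interior vertices.
The result is a perfectly oriented network with the same variety, and it embeds on some surface.
If nothing was discarded, the number of parameters is also unchanged.
From now on we can therefore ignore the surface and the signs.

\subsection{Bipartite Diagrams}\label{sec:diagrams}

A \emph{diagram} of type $(k,n)$ is a bipartite multigraph $G$ with white vertices $W$ and black vertices $V\supseteq[n]$, where $|V|-|W|=k$ and the vertices of $[n]$ have degree at most one.
A \emph{matching} $\m$ is a set of edges covering each vertex outside $[n]$ exactly once.
It leaves a $k$-element set $\partial\m\subseteq[n]$ uncovered.
We require every diagram to have a matching.

Give each edge a weight $y_e$.
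Let $L$ be the $W\times V$ matrix whose $(w,v)$ entry is the sum of the weights of the edges joining $w$ and $v$.
For a $k$-element set $J\subseteq[n]$, the determinant of $L$ with the columns $J$ deleted is
\begin{equation}\label{eq:delta}
\Delta_J=\sum_{\partial\m=J}\pm\wt(\m),\qquad \wt(\m)=\prod_{e\in\m}y_e.
\end{equation}
Up to signs, the $\Delta_J$ are the Pl\"ucker coordinates of the projection of $\ker L$ to $\C^n$.
This defines a rational map $\mu$ on the torus $\T(G)$ of edge weights modulo scaling at the vertices outside $[n]$.
We define $\Pi(G)$ and $d(G)$ as before.

A matching $\m$ turns $G$ into a network $N(G,\m)$ with vertex set $V$ and sources $\partial\m$.
Write $w_v$ for the white vertex matched with $v$, and replace each edge $uw_v$ outside $\m$ by a directed edge $(u,v)$.
Scale the rows of $L$ so that $y_e=1$ on $\m$, and put $x_e=-y_e$ on the other edges.
The equations of $\ker L$ become $z_v=\sum_{e=(u,v)}x_ez_u$ for $v\notin\partial\m$, and their solutions are spanned by the rows of $M$ indexed by sources.
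Hence $G$ and $N(G,\m)$ have the same torus and the same map $\mu$.

Every network whose sources have degree at most one arises in this way.
That condition can be arranged by attaching a new edge at a source, which changes neither the torus nor $\mu$.
So we may speak of the diagram of any network.

An edge $e$ of $G$ is \emph{removable} if $G-e$ has a matching and $\Pi(G-e)=\Pi(G)$.
Otherwise it is \emph{essential}.
(The word removable has a different meaning in~\cite{BFGW16}.)
We call $G$ \emph{minimal} if every edge is essential.
Deleting an edge amounts to setting its weight to zero, so it can only shrink the variety.

\subsection{Finiteness and Reduction}

The physics literature holds that for each $k$ and $n$ there are only finitely many on-shell objects at all loop orders; see~\cite[Section 1]{BFGW16}.
The reason offered is that a diagram with more than $k(n-k)$ parameters can be reduced to one with at most $k(n-k)$~\cite[Section 2.1]{FGPW15}.
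Accordingly, the existing classifications concern reduced diagrams.
Those of top dimension with $k=2$ are studied in~\cite{ABC15,LOST25,LPST26}, and those for $\Gr(3,6)$ are surveyed in~\cite{BFGW16}.
We know of no earlier proof of finiteness for arbitrary networks.
This is our main result.

\begin{thm}\label{thm:main}
For every $n$ there is a number $c(n)$ with the following properties.
\begin{enumerate}
\item In a minimal diagram of type $(k,n)$ every degree is at most $k(n-k)+1$, and at most $c(n)$ white vertices have degree three or more.
\item For every network $N$ of type $(k,n)$ there is a network $N'$ with at most $c(n)$ edges such that $\Pi(N')=\Pi(N)$.
\end{enumerate}
In particular, $\Gr(k,n)$ contains only finitely many on-shell varieties.
\end{thm}

The expected reason for this theorem is false.
Theorem~\ref{thm:large} gives minimal diagrams of type $(k,2k)$ with $k^{3-o(1)}$ parameters.
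Theorem~\ref{thm:noreduced} gives on-shell varieties which are not the variety of any reduced network, so an enumeration of reduced diagrams misses some on-shell varieties.
Reduced networks also behave differently than in the disk.
Lisitsyn, Pratt, Sherman-Bennett, and Trnka~\cite[Section 1]{LPST26} leave open whether nonplanar graphs give a cluster structure on the image of the boundary measurement map.
Corollary~\ref{cor:irrational} shows that in general the image has no cluster structure at all.

A related finiteness result is due to Kratsch and Wahlstr\"om~\cite{KW20}, who find a network with $O(n^3)$ vertices having the same nonvanishing Pl\"ucker coordinates as a given one.
Outside the disk, these data do not determine the variety~\cite[Section 8]{FGPW15}.
Our proof follows the outline of the irrelevant vertex method of Robertson and Seymour~\cite{RS95}, treating large and small tree-width separately, but in both cases the removable edge is found algebraically.
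The resulting $c(n)$ is enormous.
We also note that Theorem~\ref{thm:main} concerns Zariski closures, and we make no claim about the semialgebraic sets obtained from positive weights.

\section{Essential Edges}\label{sec:essential}

In this section we bound the degrees and the tree-width of a minimal diagram.
Throughout Sections~\ref{sec:essential}--\ref{sec:finite} we put $r=k(n-k)+1$.

\begin{lem}\label{lem:cover}
The edges of a minimal diagram $G$ are covered by at most $r$ matchings.
In particular, every degree is at most $r$.
\end{lem}

\begin{proof}
Let $\delta=\dim\Pi(G)$.
Scaling the edges at a white vertex scales all the $\Delta_J$ by the same factor, so there are $\delta+1\le r$ algebraically independent polynomials $\Delta_{J_0},\dots,\Delta_{J_\delta}$.
Put $\eta_\m=\sum_{e\in\m}dy_e/y_e$.
By Equation~(\ref{eq:delta}),
$$0\ne d\Delta_{J_0}\wedge\dots\wedge d\Delta_{J_\delta}=\sum_\alpha y^\alpha\Theta_\alpha,
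\qquad
\Theta_\alpha=\sum\pm\,\eta_{\m_0}\wedge\dots\wedge\eta_{\m_\delta},$$
where the second sum is over the tuples with $\partial\m_i=J_i$ and $\prod_i\wt(\m_i)=y^\alpha$.
Each $\Theta_\alpha$ has constant coefficients with respect to the forms $dy_e/y_e$.

Choose $\alpha$ with $\Theta_\alpha\ne0$, and let $H$ be the spanning subgraph formed by the edges occurring in $y^\alpha$.
Then $H$ is a union of $\delta+1$ matchings.
Every tuple contributing to $\Theta_\alpha$ lies in $H$, so the same term $y^\alpha\Theta_\alpha$ occurs in the expansion for $H$.
Therefore $\dim\Pi(H)=\delta$, and $\Pi(H)=\Pi(G)$ by irreducibility.
An edge outside $H$ would be removable, so $H=G$.
\end{proof}

For edges $e$ and $f$ of a directed graph, let $\gamma_{ef}$ be the sum of the weights of all paths from the head of $e$ to the tail of $f$.
Call a set $S$ of edges \emph{free} if the $|S|^2$ rational functions $\gamma_{ef}$ with $e,f\in S$ are algebraically independent over $\C$.

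\begin{lem}\label{lem:free}
Every free set of $3n+1$ edges of $N(G,\m)$ contains a removable edge of $G$.
\end{lem}

\begin{proof}
For an edge $e=(u,v)$ define the column $a_e=M_{I,u}$ and the row $b_e=M_{v,[n]\setminus I}$.
Differentiating $M=(1-Q)^{-1}$ gives
\begin{equation}\label{eq:deriv}
\frac{\partial X}{\partial x_f}=a_fb_f,\qquad
\frac{\partial a_e}{\partial x_f}=a_f\gamma_{fe},\qquad
\frac{\partial b_e}{\partial x_f}=\gamma_{ef}b_f,\qquad
\frac{\partial\gamma_{ee}}{\partial x_f}=\gamma_{ef}\gamma_{fe}.
\end{equation}
Deleting $e$ changes $Q$ by a matrix of rank one, and the Sherman--Morrison formula gives
$$X|_{x_e=0}=X-s_ea_eb_e,\qquad s_e=\frac{x_e}{1+x_e\gamma_{ee}}.$$

Suppose $e$ is essential.
Since $\m$ is a matching of $G-e$, there is a polynomial $\phi$ over $\C$ with $\phi(X|_{x_e=0})=0$ and $\phi(X)\ne0$.
Then $s\mapsto\phi(X-sa_eb_e)$ is a nonzero polynomial with root $s_e$.
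So $\gamma_{ee}=1/s_e-1/x_e$ is algebraic over the field $F_e=\C(X,a_e,b_e,x_e)$.
Differentiating its minimal polynomial expresses $d\gamma_{ee}$ as a linear combination, with coefficients in $F_e(\gamma_{ee})$, of $dx_e$ and the entries of $dX$, $da_e$, and $db_e$.
Evaluate this relation on $\partial/\partial x_f$ for $f\ne e$.
By Equation~(\ref{eq:deriv}) we obtain
\begin{equation}\label{eq:quadratic}
\gamma_{ef}\gamma_{fe}=c_0+c_1\gamma_{ef}+c_2\gamma_{fe}
\qquad\text{with } c_0,c_1,c_2\in F_e(\gamma_{ee},a_f,b_f).
\end{equation}

Now let $S$ be a set of $p=3n+1$ essential edges, and let $F$ be the field generated by all $F_e(\gamma_{ee})$ with $e\in S$.
Its transcendence degree is at most $k(n-k)+p(n+1)$.
By Equation~(\ref{eq:quadratic}), each pair $\gamma_{ef},\gamma_{fe}$ with $e\neq f$ in $S$ is algebraically dependent over $F$.
Hence the $\gamma_{ef}$ with $e,f\in S$ have transcendence degree at most
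$$k(n-k)+p(n+1)+\binom p2=k(n-k)+p^2-\frac{pn}{2}<p^2,$$
and $S$ is not free.
\end{proof}

Free sets will come from grids.
The \emph{cylindrical grid} of order $g$ has vertices $(i,j)$ for $1\le i\le g$ and $1\le j\le2g$.
It has edges $(i,j)\to(i,j+1)$ with $j$ read modulo $2g$, edges $(i,j)\to(i+1,j)$ for odd $j$, and edges $(i+1,j)\to(i,j)$ for even $j$.
A \emph{butterfly minor} of a directed graph is obtained by deleting vertices and edges, and by contracting edges $(u,v)$ with $u\ne v$ which are the only edge leaving $u$ or the only edge entering $v$.

\begin{lem}\label{lem:grid}
A directed graph which has the cylindrical grid of order $p^2$ as a butterfly minor has a free set of $p$ edges.
\end{lem}

\begin{proof}
Deleting an edge specializes its weight to $0$.
A butterfly contraction specializes the weight of the contracted edge to $1$, because a path between two surviving edges lifts uniquely to the original graph.
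Functions which are algebraically independent after specialization were independent before.
So it suffices to treat the grid of order $g=p^2$.

Keep the vertices with $i\le p$, and let $S$ consist of the $p$ edges $(i,2g)\to(i,1)$.
Set the weights of $S$ to $0$, and set the weights of the other edges $(i,j)\to(i,j+1)$ with $j$ even to $1$.
The matrix $(\gamma_{ef})_{e,f\in S}$ becomes a product of $g$ matrices in disjoint sets of variables, one for each pair of columns $2j-1,2j$.
When the remaining edges between columns have nonzero weights, each factor ranges over the same irreducible set $Y\subseteq\GL_p$.
This set contains the invertible diagonal matrices and the elementary matrices $1+xE_{i,i\pm1}$, so it generates $\GL_p$ as a monoid.

The closures in $\GL_p$ of $\{1\},Y,Y^2,\dots$ form an increasing chain of irreducible varieties.
If two consecutive terms agree, they are stable under multiplication by $Y$ and so equal $\GL_p$.
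Thus $Y^{p^2}$ is dense, and $S$ is free.
\end{proof}

We use two known results from graph theory.

\begin{thm}[\cite{KK15,JRST01}]\label{thm:KK}
For every $g$ there is an $h$ with the following property.
If a directed graph $N$ does not have the cylindrical grid of order $g$ as a butterfly minor, then for every vertex set $U$ there is a set $Z$ of at most $h$ vertices such that each strong component of $N-Z$ contains at most half of $U$.
\end{thm}

Indeed, the directed grid theorem of Kawarabayashi and Kreutzer bounds the directed tree-width of $N$ in terms of $g$.
If no such $Z$ exists, choosing for each $Z$ the strong component with more than half of $U$ gives a haven of order $h+1$.
This forces the directed tree-width to be at least $h$ by~\cite[(3.1)]{JRST01}.

The second result concerns undirected graphs.
Suppose that for every vertex set $U$ one can delete at most $s$ vertices, where $s\ge1$, so that each remaining component contains at most half of $U$.
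Then the tree-width is at most $4s$; see~\cite[Section 11.2]{FG06}.
We pass from the first result to the second by adapting the argument given for Eulerian directed graphs in~\cite{JRST01}.

\begin{prop}\label{prop:width}
The tree-width of a minimal diagram $G$ of type $(k,n)$ is bounded in terms of $n$.
\end{prop}

\begin{proof}
Let $N=N(G,\m)$.
By Lemmas~\ref{lem:free} and~\ref{lem:grid}, Theorem~\ref{thm:KK} applies to $N$ with $g=(3n+1)^2$.
Given a nonempty vertex set $U$, choose $Z$ as in that theorem.
Order the strong components of $N-Z$ so that all edges between them go forward.

Let $P$ be the union of an initial segment of these components.
For any matching $\m'$, consider the edges of $\m'\setminus\m$ as edges of $N$.
At most one of them enters and at most one leaves each vertex, and at an interior vertex one enters if and only if one leaves.
Every edge entering $P$ has its tail in $Z$.
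So at most $h$ edges of $\m'\setminus\m$ enter $P$, and at most $h+k$ leave it.
By Lemma~\ref{lem:cover}, at most $r(h+k)$ edges of $N$ leave $P$.

Take $P$ maximal subject to containing at most half of $U$, and let $C$ be the next strong component.
Delete $Z$ and the tails of all edges leaving $P$ or leaving $P\cup C$.
Each remaining component of the underlying undirected graph lies in $P$, in $C$, or outside $P\cup C$.
In each case it contains at most half of $U$.
So the tree-width of $N$ is at most $4h+8r(h+k)$.
Adding $w_v$ to every bag containing $v$ gives a tree decomposition of $G$ with bags at most twice as large.
\end{proof}

\section{Products of Transfer Matrices}\label{sec:transfer}

We next show that a long and narrow diagram has a removable edge.
The proof of Lemma~\ref{lem:grid} used the fact that long products of invertible matrices stop growing.
We need a version of this fact for matrices which are not invertible.

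\begin{lem}\label{lem:product}
Let $\rho\ge1$ and $\ell\ge5^{\rho^2+2}$.
Let $\A_1,\dots,\A_\ell$ be sets of complex matrices of rank at most $\rho$, each the image of an affine space under a polynomial map, with sizes such that $\A_1\cdots\A_\ell$ is defined.
Suppose $a_i\in\A_i$ and $a_1\cdots a_\ell$ has rank $\rho$.
Then for some $i$, replacing $\A_i$ by $\{a_i\}$ does not change the Zariski closure of $\A_1\cdots\A_\ell$.
\end{lem}

\begin{proof}
If $t$ has rank at most $\rho$ and $utv$ is an invertible $\rho\times\rho$ matrix, then factoring $t$ through $\C^\rho$ shows that
\begin{equation}\label{eq:factor}
t=tv\,(utv)^{-1}\,ut.
\end{equation}
Choose $u$ and $v$ so that $ua_1\cdots a_\ell v$ is the $\rho\times\rho$ identity matrix.
Put $u_i=ua_1\cdots a_i$ and $v_i=a_{i+1}\cdots a_\ell v$, so that $u_iv_i=1$.
Equation~(\ref{eq:factor}) gives
\begin{equation}\label{eq:cut}
a_i\cdots a_j=v_{i-1}u_j\qquad\text{for } i\le j.
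\end{equation}

For an interval $J=[i,j]$, let $Y_J$ be the closure in $\GL_\rho$ of the invertible matrices of the form $u_{i-1}t_i\cdots t_jv_j$ with $t_s\in\A_s$.
It is irreducible and contains the identity.
Specializing factors $t_s$ to $a_s$ shows that $Y_{J'}\subseteq Y_J$ when $J'\subseteq J$.

Start with an interval of length $5^{\rho^2+2}$ and divide it into five equal parts.
If some part has smaller $\dim Y_J$ than the whole, pass to that part and repeat.
This happens at most $\rho^2$ times.
We end with an interval $J=[i,j]$ whose five parts $J_1,\dots,J_5$ have length at least five and satisfy $Y_{J_1}=\dots=Y_{J_5}=Y_J$.
Call this variety $Y$.

Specializing the factors in $J_2$, $J_4$, and $J_5$ and using Equation~(\ref{eq:cut}) shows that $Y_{J_1}Y_{J_3}\subseteq Y_J$.
Thus $Y$ is closed under multiplication.
For $y\in Y$ the set $yY$ is closed in $Y$ and has the same dimension, so it equals $Y$.
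Hence $Y$ is a group.

For general $t_i,\dots,t_j$ the three matrices
$$g=u_{i-1}t_iv_i,\qquad g'=u_{j-1}t_jv_j,\qquad y=u_{i-1}t_i\cdots t_jv_j$$
are invertible and lie in $Y$.
Applying Equation~(\ref{eq:factor}) to $t_i$ and $t_j$ gives
$$t_i\cdots t_j=t_iv_i\,\bigl(g^{-1}y\,g'^{-1}\bigr)\,u_{j-1}t_j\in t_iv_i\,Y\,u_{j-1}t_j.$$
On the other hand, Equation~(\ref{eq:cut}) gives
$$t_i\,a_{i+1}\,t'_{i+2}\cdots t'_{j-2}\,a_{j-1}\,t_j
=t_iv_i\,\bigl(u_{i+1}t'_{i+2}\cdots t'_{j-2}v_{j-2}\bigr)\,u_{j-1}t_j.$$
As the $t'_s\in\A_s$ vary, the closure of the set of middle factors contains $Y$, because $J_3\subseteq[i+2,j-2]$.
So a general product $t_i\cdots t_j$ lies in the closure of $\A_ia_{i+1}\A_{i+2}\cdots\A_j$.
The index $i+1$ has the required property.
\end{proof}

Our matrices will act on the exterior algebra $\bigwedge\C^V$, with generators $\theta_v$ for $v\in V$.
Call a subspace of this algebra \emph{special} if it is zero or has the form $\zeta\wedge\bigwedge U$, where $U\subseteq\C^V$ is a subspace and $\zeta$ is a nonzero product of $p\ge0$ vectors of $U$.
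In the second case it has dimension $2^{\dim U-p}$, and its nonzero graded pieces have degrees $p,\dots,\dim U$.

\begin{lem}\label{lem:special}
Multiplication by a vector and contraction with a covector take special subspaces to special subspaces.
\end{lem}

\begin{proof}
For a vector $z$ we have $z\wedge\zeta\wedge\bigwedge U=(z\wedge\zeta)\wedge\bigwedge(U+\C z)$.
For a covector $\phi$ put $U'=U\cap\ker\phi$.
If $\phi$ vanishes on the factors of $\zeta$, the contraction of $\zeta\wedge\bigwedge U$ is zero or $\zeta\wedge\bigwedge U'$.
Otherwise, up to a scalar, $\zeta=z\wedge\zeta'$ with $\phi(z)=1$ and $\zeta'$ a product of vectors of $U'$.
The contraction is then $\zeta'\wedge\bigwedge U'$.
\end{proof}

Let $W=W_1\sqcup\dots\sqcup W_q$ be a partition of the white vertices of a diagram.
For $0\le i\le q$, let $Z_i$ consist of $[n]$ together with the black vertices having neighbors in both $W_1\cup\dots\cup W_i$ and $W_{i+1}\cup\dots\cup W_q$.
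The \emph{width} of the partition is $\max_i|Z_i|$.
A \emph{branch vertex} is a white vertex of degree at least three.

\begin{prop}\label{prop:narrow}
For every $b$ there is a $q$ with the following property.
If the white vertices of a diagram $G$ have a partition of width at most $b$ into $q$ parts, each containing a branch vertex, then $G$ has a removable edge.
\end{prop}

\begin{proof}
Put $\ell=5^{4^b+2}$ and $q=\ell^{b+1}$.
Let $R_i$ be the set of interior black vertices with a neighbor in $W_i$ and none in a later part.
These sets partition the interior black vertices.
Both $Z_{i-1}$ and the neighbors of $W_i$ lie in the disjoint union $Z_i\sqcup R_i$.
Let $\iota_R$ be the composite of the contractions $\partial/\partial\theta_v$ over $v\in R$, in a fixed order.
Define
$$\zeta_i=\bigwedge_{w\in W_i}\Bigl(\sum_vL_{wv}\theta_v\Bigr),
\qquad
t_i:\bigwedge\C^{Z_{i-1}}\to\bigwedge\C^{Z_i},\quad \xi\mapsto\iota_{R_i}(\zeta_i\wedge\xi).$$
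The map $t_i$ depends polynomially on the weights of the edges at $W_i$, and on no others.

For an interval $J=[i,j]$, let $t_J$ be the composite of $t_i,\dots,t_j$.
The generators indexed by $R_s$ do not occur in any later $\zeta$, so
\begin{equation}\label{eq:transfer}
t_J(\xi)=\pm\,\iota_{R_i\cup\dots\cup R_j}(\zeta_j\wedge\dots\wedge\zeta_i\wedge\xi).
\end{equation}
In the monomial bases, every entry of $t_J$ is therefore zero or a minor of $L$ with rows $W_i\cup\dots\cup W_j$, up to sign.
In particular, the coefficients of $t_{[1,q]}(1)$ are the Pl\"ucker coordinates~(\ref{eq:delta}) up to sign, and so no $t_J$ vanishes identically.

The map $t_J$ shifts degrees by a constant.
By Equation~(\ref{eq:transfer}) and Lemma~\ref{lem:special}, its image at any complex weights is special.
So whenever $t_J$ is nonzero its rank is $2^\lambda$, where $\lambda$ is the difference between the largest and smallest degrees in which it is nonzero.
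Let $\lambda_J$ be the value of $\lambda$ at general weights.
Then $0\le\lambda_J\le b$, and $\lambda_{J'}\ge\lambda_J$ for $J'\subseteq J$ because $t_J$ factors through $t_{J'}$.

Divide $[1,q]$ into $\ell$ equal intervals.
If one has larger $\lambda$ than the whole, pass to it and repeat.
This happens at most $b$ times.
We obtain an interval $J$ divided into intervals $J_1,\dots,J_\ell$ with $\lambda_{J_s}=\lambda_J$ for all $s$.
Put $\rho=2^{\lambda_J}\le2^b$.

Choose a nonzero entry of $t_J$ in its largest degree and one in its smallest degree, and choose a monomial of each.
Let $F$ be the set of edges occurring in these two monomials.
Since the entries are minors of $L$, each white vertex meets at most two edges of $F$.
Let $y^0$ be weights which are general on $F$ and zero elsewhere.
Both chosen entries are nonzero at $y^0$, so $t_J(y^0)$ has rank $\rho$.

Write the maps as matrices acting on row vectors.
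Apply Lemma~\ref{lem:product} with $\A_s$ the set of all values of $t_{J_s}$ and with $a_s=t_{J_s}(y^0)$.
For some $s$, fixing the weights belonging to $J_s$ at $y^0$ does not change the closure of the set of values of $t_J$.
Hence it does not change the closure of the set of Pl\"ucker vectors $t_{[1,q]}(1)$.
The parts indexed by $J_s$ contain a branch vertex, which has an edge $e\notin F$.
Since $y^0_e=0$, the edge $e$ is removable.
\end{proof}

\section{The Finiteness Theorem}\label{sec:finite}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be minimal.
Its degrees are at most $r$ by Lemma~\ref{lem:cover}.
By Proposition~\ref{prop:width} it has a tree decomposition with bags of size at most $\tau$, where $\tau$ depends only on $n$.
By duplicating bags we may assume that the tree is rooted, that each node has at most two children, and that each white vertex is assigned its own leaf whose bag contains it.
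Let $q$ be given by Proposition~\ref{prop:narrow} for $b=n+r\tau$.
We claim that $G$ has fewer than $2^q$ branch vertices.

Suppose not.
For a node $t$, let $W(t)$ be the set of white vertices assigned to leaves of the subtree rooted at $t$, and let $\beta(t)$ be the number of branch vertices in $W(t)$.
Descend from the root, always choosing a child with the largest $\beta$.
Each step divides $\beta$ by at most two, and the last value is one.
So this path contains nodes $t_1,\dots,t_q$, with $t_q$ the root, such that $0<\beta(t_1)<\dots<\beta(t_q)$.
The sets $W_1=W(t_1)$ and $W_i=W(t_i)\setminus W(t_{i-1})$ partition $W$, and each contains a branch vertex.

Suppose a black vertex $v$ has neighbors $w\in W(t_i)$ and $w'\notin W(t_i)$.
The nodes whose bags meet $\{w,v,w'\}$ form a subtree.
It contains the leaves assigned to $w$ and $w'$, so it contains $t_i$.
Thus $v$ belongs to the bag at $t_i$ or is adjacent to a vertex of that bag.
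It follows that $|Z_i|\le n+r\tau$.
Now Proposition~\ref{prop:narrow} contradicts minimality, and (1) is proved.

For (2), delete removable edges from the diagram of $N$ one at a time until a minimal diagram $G$ remains, and form $N(G,\m)$.
Every edge of this network lies on a path from a source to a sink, since otherwise $X$ would not depend on its weight.
Discard the isolated interior vertices.
If an interior vertex has exactly one incoming edge, that edge is not a loop.
We can make its weight $1$ by a gauge transformation and contract it, which preserves the variety and the in-degrees of the other vertices.
After all such contractions, every interior vertex has in-degree at least two and so comes from a branch vertex of $G$.
The resulting network has at most $r(2^q+n)$ edges.
\end{proof}

A finite list of networks can be embedded on surfaces of bounded genus, so we have the following consequence.

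\begin{cor}
For every $n$ there is a $g$ such that each on-shell variety in $\Gr(k,n)$ comes from a perfectly oriented network on a surface of genus at most $g$.
\end{cor}

\section{Networks Which Cannot Be Reduced}\label{sec:reduce}

In this section we show that Theorem~\ref{thm:main} cannot be obtained by counting parameters.
We begin with a construction of minimal diagrams.
Like the lower bounds for reachability preservers in~\cite{AB18}, it places every edge on a path which is the only one between its ends.

Let $H$ be a simple graph on $[k]$ whose edges are partitioned into induced matchings.
Here an induced matching is a set of disjoint edges whose endpoints span no other edge of $H$.
Take one source and one sink for each vertex of $H$.
For each induced matching $\{u_1v_1,\dots,u_sv_s\}$ in the partition, add an $s\times s$ square grid of new vertices with edges directed rightward and downward.
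Extend row $i$ to a path from source $u_i$ to sink $v_i$, and extend column $i$ to a path from source $v_i$ to sink $u_i$.
Call the resulting network $N_H$.
It has type $(k,2k)$, and a grid of size $s$ contributes $2s(s+1)-s^2=s^2+2s$ parameters.

\begin{lem}\label{lem:NH}
Deleting any edge from the diagram of $N_H$ makes a nonzero Pl\"ucker coordinate vanish.
In particular, this diagram is minimal.
\end{lem}

\begin{proof}
Let $uv$ be an edge of $H$.
A path from source $u$ to sink $v$ passes through a grid whose matching covers $u$ and $v$.
That matching is induced, so it contains $uv$, and the path is the corresponding row or column.
Every edge of $N_H$ lies on one of these paths, so deleting it makes a nonzero entry of $X$ vanish.
The other edges of the diagram form a matching $\m$ with $\partial\m=I$.
As $N_H$ is acyclic we have $\det(1-Q)=1$, so $\m$ is the only such matching.
Deleting one of its edges makes $\Delta_I$ vanish.
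\end{proof}

For example, let $H$ have edges $12,13,14,23,24$, each forming its own induced matching.
Then $N_H$ has type $(4,8)$ and $15$ parameters.
Let $u_{ab}$ be the contribution of the grid of $ab$ to $X_{aa}$, and put $c_{ab}=X_{ab}X_{ba}$.
A fiber of $\mu$ is given by the equations
$$u_{ab}u_{ba}=c_{ab},\qquad \sum_bu_{ab}=X_{aa}.$$
Put $z_2=u_{12}$ and $m_2=c_{12}$.
For $j=3,4$ put $z_j=u_{1j}-c_{1j}/X_{jj}$ and $m_j=c_{1j}c_{2j}/X_{jj}^2$, so that $u_{2j}=c_{2j}/X_{jj}+m_j/z_j$.
The equations become
$$z_2+z_3+z_4=X_{11}-\frac{c_{13}}{X_{33}}-\frac{c_{14}}{X_{44}},\qquad
\frac{m_2}{z_2}+\frac{m_3}{z_3}+\frac{m_4}{z_4}=X_{22}-\frac{c_{23}}{X_{33}}-\frac{c_{24}}{X_{44}}.$$
For general values of the $14$ nonzero entries of $X$, this is the elliptic curve of the sunset Feynman integral~\cite{BKV17}.
So $N_H$ has one redundant parameter, but no removable edge.

\begin{thm}\label{thm:large}
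For infinitely many $k$ there is a minimal diagram of type $(k,2k)$ with $k^{3-o(1)}$ parameters.
\end{thm}

\begin{proof}
Alon, Moitra, and Sudakov~\cite{AMS13} construct graphs $H$ on $k$ vertices with $(1-o(1))\binom k2$ edges which are partitioned into induced matchings, each of size $k^{1-o(1)}$.
The sum of $s^2+2s$ over the sizes $s$ of these matchings is $k^{3-o(1)}$.
Now apply Lemma~\ref{lem:NH}.
\end{proof}

One might hope that a removable edge appears after some square moves.
The next proposition rules this out, and it explains the elliptic curve.
Let $\omega$ be the invariant volume form on $\T(G)$, which is the on-shell form of the diagram.
Choose a smooth projective variety $Y$ birational to $\T(G)$ on which $\mu$ is a morphism.
Dividing $\omega$ by a local volume form on $\Pi(G)$ gives a nonzero rational form $\omega_F$ of top degree on a general fiber $F$.
Whether $\omega_F$ is holomorphic does not depend on $Y$.
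The proof uses the matching polytope of~\cite{PSW09,LPST26}.

\begin{prop}\label{prop:form}
Suppose every edge of $G$ lies in a matching.
Then $G$ is minimal if and only if $\omega_F$ is holomorphic on a general fiber $F$.
\end{prop}

\begin{proof}
The poles of $\omega_F$ are cut out by the polar divisors of $\omega$ which dominate $\Pi(G)$.
The divisors on birational models of a torus along which $\omega$ has a pole are exactly the toric divisors $D_\nu$, where $\nu$ is a primitive cocharacter~\cite[Section 1.1]{GHK15}.

The matchings of $G$ are the vertices of the polytope of nonnegative edge vectors $\alpha$ whose sum at each vertex outside $[n]$ is $1$.
This polytope contains a positive vector, so its affine span is parallel to the real span of the character lattice of $\T(G)$.
Hence each $\nu$ is minimized on a proper face.
Every face is obtained by setting coordinates to zero, so the minimizing matchings are exactly the matchings of a proper spanning subgraph $G_\nu$.
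Taking leading terms in Equation~(\ref{eq:delta}) shows that $D_\nu$ maps dominantly to $\Pi(G_\nu)$.

If $G$ is minimal, then $\Pi(G_\nu)\neq\Pi(G)$ for all $\nu$, and $\omega_F$ has no pole.
If $e$ is removable, the coordinate $\alpha_e$ takes both values $0$ and $1$ on matchings.
It defines a $\nu$ with $\Pi(G_\nu)=\Pi(G-e)=\Pi(G)$, and $\omega_F$ has a pole.
\end{proof}

Mergers and square moves act birationally on the tori and preserve $\mu$ and $\pm\omega$~\cite[Section 2.1]{BFGW16}.
So they preserve minimality among diagrams in which every edge lies in a matching.

It remains possible that an unrelated network is reduced and has the same variety.
This does happen in the example above, where $\Pi(N_H)$ is a coordinate subspace in the entries of $X$.
We now show that it does not happen in general.

\begin{thm}\label{thm:noreduced}
For every $p\ge9$ there is an on-shell variety $\Pi\subseteq\Gr(4p,8p)$ such that every network $N'$ with $\Pi(N')=\Pi$ satisfies
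$$d(N')\ge\dim\Pi+p^2-8p.$$
In particular, $\Pi$ is not the variety of any reduced network.
\end{thm}

\begin{proof}
Let $H$ be the complete bipartite graph $K_{p,p}$, and call its $2p$ vertices \emph{colors}.
Take two sources and two sinks of each color.
For each edge $ab$ of $H$ add new vertices $u_1,u_2,v_1,v_2$ and the four edges $(u_i,v_j)$.
Join the $i$th sources of colors $a$ and $b$ to $u_i$, and join $v_j$ to the $j$th sinks of colors $a$ and $b$.
Let $\Pi$ be the variety of this network.

Divide $X$ into $2\times2$ blocks $X_{ab}$ according to color.
The cross ratio of a $2\times2$ matrix $z$ is $z_{11}z_{22}/z_{12}z_{21}$.
We have the following properties.
\begin{enumerate}
\item[(a)] If $a\ne b$ are not adjacent, then $X_{ab}=0$.
\item[(b)] If $a$ and $b$ are adjacent, then $X_{ab}$ and $X_{ba}$ have the same cross ratio, and it is not constant.
\end{enumerate}
Property (b) holds because both blocks are obtained by scaling the rows and columns of the matrix of weights on the edges $(u_i,v_j)$.

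Now suppose $\Pi(N')=\Pi$.
Since $\Delta_I$ does not vanish on $\Pi$, the diagram of $N'$ has a matching with boundary $I$.
By Section~\ref{sec:diagrams} we may therefore assume that $N'$ has sources $I$, without changing $d(N')$.
Its matrix $X$ then satisfies (a) and (b).

For a vertex $v$ of $N'$, let $\sigma(v)$ be the set of colors of sources with a path to $v$.
Let $\tau(v)$ be the set of colors of sinks with a path from $v$.
By (a), each color in $\sigma(v)$ is equal or adjacent to each color in $\tau(v)$.
For an edge $ab$ of $H$ put
$$Z_{ab}=\{v:\ \{a,b\}\subseteq\sigma(v)\cap\tau(v)\}.$$
As $H$ has no triangle, $\sigma(v)=\tau(v)=\{a,b\}$ for $v\in Z_{ab}$.
The set $Z_{ab}$ contains no boundary vertex.
It is nonempty, since otherwise $X_{ab}$ and $X_{ba}$ would depend on disjoint sets of edge weights, contrary to (b).

Write each edge of $H$ as an ordered pair $ab$, and let $(t_{ab})\in(\C^*)^{p^2}$ act on the weights of $N'$ as follows.
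Multiply the weight of $(u,v)$ by $t_{ab}$ if $v\in Z_{ab}$ and $\sigma(u)=\{a\}$.
Divide it by $t_{ab}$ if $u\in Z_{ab}$ and $\tau(v)=\{b\}$.

Consider a path from a source to a sink.
If it meets none of the sets $Z_{ab}$, its weight is unchanged, so suppose it meets $Z_{ab}$.
Along the path $\sigma$ grows and $\tau$ shrinks.
Hence its vertices in $Z_{ab}$ are consecutive, and it meets no other such set.
At the vertex just before $Z_{ab}$ the set $\tau$ contains $a$ and $b$, so $\sigma$ is a proper subset of $\{a,b\}$ and consists of the color of the source.
Likewise, at the vertex just after $Z_{ab}$ the set $\tau$ consists of the color of the sink.
The weight of the path is therefore multiplied by
$$\begin{cases}
1&\text{if it goes from $a$ to $b$ or from $b$ to $a$,}\\
t_{ab}&\text{if it goes from $a$ to $a$,}\\
t_{ab}^{-1}&\text{if it goes from $b$ to $b$.}
\end{cases}$$

So the action fixes every off-diagonal block of $X$.
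Each $Z_{ab}$ meets a path from color $a$ to color $a$, and the weight of such a path is gauge invariant.
Thus $(\C^*)^{p^2}$ acts freely on $\T(N')$.
The entries of the off-diagonal blocks then have transcendence degree at most $d(N')-p^2$.
The diagonal blocks have $8p$ entries, so $\dim\Pi\le d(N')-p^2+8p$.
\end{proof}

\section{The Inverse Problem and Rationality}\label{sec:rational}

For a reduced network in the disk the map $\mu$ is birational onto its image, so the weights can be recovered up to gauge by rational formulas~\cite{Pos06,Tal11}.
A reduced diagram of type $(3,6)$ whose inversion needs a square root appears in~\cite[Section 2.3]{BFGW16}.
Its variety is all of $\Gr(3,6)$, which also has a birational planar parameterization.
In this section we show that the obstruction can belong to the variety itself.

Two varieties are \emph{stably birational} if they become birational after taking products with affine spaces.
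We write $\C^\Gamma$ for the regular representation of a finite group $\Gamma$.
The proof below diagonalizes one matrix of a tuple, as in Procesi's description of the invariants of generic matrices~\cite{Pro67}.

\begin{thm}\label{thm:galois}
For every finite group $\Gamma$ there is a reduced acyclic network $N$ such that $\C(\T(N))$ is a Galois extension of $\C(\Pi(N))$ with group $\Gamma$, and $\Pi(N)$ is stably birational to $\C^\Gamma/\Gamma$.
\end{thm}

\begin{proof}
Let $q=|\Gamma|$.
Let $P_1=1,P_2,\dots,P_q$ be the permutation matrices of left multiplication by the elements of $\Gamma$, and put $P_0=1$.
Take $q+1$ groups of $q$ sources, numbered $0,\dots,q$, and two groups of $q$ sinks.
The interior vertices form copies $U_0,\dots,U_q,U',U''$ of $\Gamma$.
Join every source of group $j$ to every vertex of $U_j$.
Join $U_j$ to $U'$ according to the identity matrix and to $U''$ according to $P_j$.
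Finally, join every vertex of $U'$ to every sink of the first group, and every vertex of $U''$ to every sink of the second.

By gauge transformations at the $U_j$ and at $U''$, we give weight $1$ to all edges entering $U'$ and to the edges from $U_0$ to $U''$.
The $q\times q$ blocks of $X$ are then
$$X'_j=h_jg,\qquad X''_j=h_jD_jP_jg''\qquad(0\le j\le q).$$
Here $h_j$, $g$, and $g''$ are the matrices of weights at the sources and sinks, the $D_j$ are diagonal, and $D_0=1$.
The remaining gauge freedom scales the rows of $g$, and we use it to make the first column of $g$ consist of ones.
Let $\U$ be the affine space of tuples $(g,D_1,\dots,D_q)$ with this normalization.

Put $C_0=g^{-1}g''=(X'_0)^{-1}X''_0$.
The field $\C(\T(N))$ is generated over $\C(\U)$ by the entries of $C_0,X'_0,\dots,X'_q$, which are algebraically independent over $\C(\U)$.
The field $\C(\Pi(N))$ is generated by these same entries together with the entries of
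$$C_j=(X'_j)^{-1}X''_jC_0^{-1}=g^{-1}D_jP_jg\qquad(1\le j\le q).$$

The permutation matrices $R$ commuting with all $P_j$ are those of right multiplication, and they form a copy of $\Gamma$.
They act on $\U$ by $(g,D_j)\mapsto(Rg,RD_jR^{-1})$, and they fix each $C_j$.
With this action $\U$ is a sum of $2q-1$ copies of $\C^\Gamma$.

Conversely, suppose $(g,D_j)$ and $(\tilde g,\tilde D_j)$ give the same $C_1,\dots,C_q$, where all the matrices are invertible and $D_1$ has distinct diagonal entries.
Then $R=\tilde gg^{-1}$ satisfies $RD_jP_jR^{-1}=\tilde D_jP_j$ for $1\le j\le q$.
The case $j=1$ shows that $R$ is a monomial matrix.
It fixes the column of ones, so it is a permutation matrix.
Comparing the positions of the nonzero entries shows that it commutes with every $P_j$.
Thus the $C_j$ separate general orbits, and in characteristic zero their entries generate $\C(\U)^\Gamma$.

It follows that $\C(\T(N))$ is Galois over $\C(\Pi(N))$ with group $\Gamma$.
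In particular $N$ is reduced.
It also follows that $\Pi(N)$ is stably birational to $\U/\Gamma$.
By the no-name lemma~\cite{CS07}, the quotients of any two faithful representations of $\Gamma$ are stably birational.
\end{proof}

A variety is \emph{retract rational} if the identity map of some dense open subset factors through an open subset of an affine space.
This property holds for rational varieties and depends only on the stable birational class~\cite{CS07}.
Saltman~\cite{Sal84} found finite groups $\Gamma$ for which $\C^\Gamma/\Gamma$ is not retract rational.

\begin{cor}\label{cor:irrational}
There is a reduced network $N$ for which $\Pi(N)$ is not retract rational.
This variety is not birational to any cluster variety.
Moreover, no network $N'$ with $\Pi(N')=\Pi(N)$ has a boundary measurement map with a rational right inverse.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:galois} to one of Saltman's groups.
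A cluster variety contains a dense torus and so is rational.
A rational right inverse of $\mu$ would factor the identity of a dense open subset of $\Pi(N)$ through an open subset of $\T(N')$.
\end{proof}

\end{document}
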